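\documentclass[a4paper,12pt]{article}

\title{A short proof of the obliquity theorem for groups\\
  with all proper quotients virtually nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\1}{\mathbf{1}}
\newcommand{\JNNcF}{JNN$_{c}$F}
\newcommand{\normalc}{\trianglelefteq_{\mathrm{c}}}
\newcommand{\normalo}{\trianglelefteq_{\mathrm{o}}}
\newcommand{\set}[2]{\{\,#1\mid#2\,\}}
\newcommand{\Zint}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}

\begin{document}

\maketitle

\begin{abstract}
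  Klopsch and Quick characterized the finitely generated virtually
  class-$c$ nilpotent profinite groups, and the finitely generated
  Fitting-free profinite groups that only just fail to be of this
  kind, by finiteness conditions on the subgroups~$\gamma_{c+1}(K)$
  with $K$~open and normal.  We give short, self-contained proofs of
  both theorems.  The first is deduced from Fitting's Theorem and the
  multilinearity of commutators.  The second then follows from a
  compactness argument that applies to arbitrary families of closed
  normal subgroups.  This argument shows that the main implication
  holds without the Fitting-free hypothesis, and it also yields Reid's
  obliquity theorem for just infinite groups.  We finish with a
  shortened proof of the criterion of Klopsch and Quick for the
  hereditary property.
\end{abstract}


\section{Introduction and Main Results}

Fix an integer $c \geq 0$.  Call a group \emph{virtually class-$c$
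nilpotent} if some subgroup of finite index is nilpotent of class at
most~$c$.  A profinite or discrete group~$G$ is \emph{\JNNcF} if it is
not virtually class-$c$ nilpotent, although $G/N$ is so whenever $N$~is
a non-trivial (closed) normal subgroup.  It is \emph{Fitting-free} if
its only abelian (closed) normal subgroup is the trivial one.  For
$c = 0$ the \JNNcF\ groups are the just infinite groups.

An open subgroup of a just infinite profinite group contains all but
finitely many of the open normal subgroups, and this property
characterizes the just infinite groups among the infinite profinite
ones.  This was proved for pro-$p$ groups by Barnea, Gavioli,
Jaikin-Zapirain, Monti and Scoppola~\cite[Theorem~36]{BGJMS}, and in
general by Reid~\cite[Theorem~A]{Reid10b}, who named it the generalized
obliquity theorem.  Klopsch and Quick~\cite{KQ} found the right
extension to arbitrary~$c$, in which one counts the
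subgroups~$\gamma_{c+1}(K)$ in place of the normal subgroups~$K$.  The
purpose of this article is to give simpler proofs of the three theorems
stated in their introduction.  We know of no earlier proofs other than
those in~\cite{KQ}, and we assume no result from that paper.

The foundation of their theory is the following
result~\cite[Theorems~1 and~2.10]{KQ}.  The symbols $\normalo$
and~$\normalc$ indicate open and closed normal subgroups.

\begin{THM}
  \label{thm:finite}
  Let $G$~be a profinite group.
  \begin{enumerate}
  \item If $G$~is finitely generated and virtually class-$c$ nilpotent,
    then the set $\set{\gamma_{c+1}(K)}{K \normalc G}$ is finite.
  \item If the set $\set{\gamma_{c+1}(K)}{K \normalo G}$ is finite, then
    $G$~is virtually class-$c$ nilpotent.
  \end{enumerate}
\end{THM}

We prove this in Section~\ref{sec:prelims}.  As in~\cite{KQ}, the idea
for~(i) is to trap~$\gamma_{c+1}(K)$ between two subgroups that depend
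only on $L = KN$, where $N$~is a fixed nilpotent open normal subgroup,
and to take powers of commutators.  There the lower bound is the
iterated commutator subgroup $[N,_{2c}L]$, and its openness
in~$\gamma_{c+1}(L)$ is derived from a theorem of Baer on the upper
central series, followed by an induction.  We use the lower
bound~$\gamma_{2c+1}(L)$.  Baer's theorem and the auxiliary series are
then unnecessary, and a single congruence completes the proof.

Section~\ref{sec:JNNF} treats the obliquity theorem, and contains the
principal simplification.  For an open subgroup~$H$ of a profinite
group~$G$, put
\begin{align*}
  \mathcal{A}_{H} &= \set{\gamma_{c+1}(K)}{K \normalo G,\
    \gamma_{c+1}(K) \nleq H}, \\
  \mathcal{C}_{H} &= \set{\gamma_{c+1}(K)}{K \normalc G,\
    \gamma_{c+1}(K) \nleq H}.
\end{align*}

\begin{THM}
  \label{thm:obliq}
  Let $G$~be an infinite profinite group.
  \begin{enumerate}
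  \item If $G$~is finitely generated and \JNNcF, then
    $\mathcal{C}_{H}$~is finite for all open subgroups~$H$.
  \item If $G$~is Fitting-free and $\mathcal{A}_{H}$~is finite for all
    open subgroups~$H$, then $G$~is \JNNcF.
  \end{enumerate}
\end{THM}

Since $\mathcal{A}_{H} \subseteq \mathcal{C}_{H}$, the three conditions
are equivalent when $G$~is finitely generated and Fitting-free, which is
the statement of \cite[Theorems~2 and~3.3]{KQ}.  Part~(i) goes further,
as it allows $G$~to have non-trivial abelian normal subgroups.

The proof of~(i) in~\cite{KQ} is modelled on that in~\cite{Reid10b}.  It
first shows that Melnikov subgroups of non-trivial normal subgroups are
non-trivial, using the structure of profinite groups that are residually
simple.  It then makes~$\mathcal{C}_{H}$ into a directed graph, proves
that the graph is locally finite and connected, and applies K\H{o}nig's
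Lemma.  We replace all of these steps by Proposition~\ref{prop:local},
whose proof shows directly that every point of the compact set
$G \setminus H$ has a neighbourhood meeting only finitely many of the
subgroups in question.  The neighbourhood is built from a normal
subgroup that is minimal with respect to not lying in~$H$.  Such
\emph{narrow} subgroups, and the way we apply the modular law to them,
are due to Reid~\cite[Lemmas~3.2 and~3.3]{Reid12}.  They appear
in~\cite{KQ} for other purposes.  What is new here is their use to prove
the obliquity theorem itself.

Finally, Section~\ref{sec:finiteindex} deals with \cite[Theorem~3]{KQ}.
A group is \emph{hereditarily \JNNcF} if all its (closed) subgroups of
finite index are \JNNcF.

\begin{THM}
  \label{thm:max}
  A Fitting-free \JNNcF\ group, profinite or discrete, is hereditarily
  \JNNcF\ precisely when all its maximal (open) subgroups of finite
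  index are \JNNcF.
\end{THM}

Here our contribution is more modest.  We follow the argument of
Reid~\cite{Reid10a}, as adapted in~\cite[Section~5]{KQ}, which rests on
Wilson's basal subgroups~\cite{JSW00}.  We observe that it suffices to
have commuting conjugates, so that one can omit both the direct product
decomposition and the study of virtually nilpotent normal subgroups.


\section{Preliminaries}
\label{sec:prelims}

From now on, subgroups of profinite groups are understood to be closed,
and generation is meant topologically.  In particular, the
terms~$\gamma_{i}(K)$ of the lower central series are closed, and for
normal subgroups $K$~and~$B$ of~$G$ we have
\begin{equation}
  \gamma_{i}(KB/B) = \gamma_{i}(K)B/B.
  \label{eq:image}
\end{equation}
Commutators are left-normed.  We use two textbook facts about nilpotent
groups.
\begin{enumerate}[label=(\alph*)]
\item (Fitting's Theorem; see \cite[5.2.8]{Robinson}.)  A product of two
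  nilpotent normal subgroups, of classes at most $a$~and~$b$, is
  nilpotent of class at most $a+b$.
\item (See \cite[Section~5.2]{Robinson}.)  For any group~$L$, the map
  $L^{i} \to \gamma_{i}(L)/\gamma_{i+1}(L)$ induced by
  $(x_{1},\dots,x_{i}) \mapsto [x_{1},\dots,x_{i}]$ is a homomorphism in
  each variable.  If $X$~generates~$L$, then the image of~$X^{i}$
  generates the abelian group $\gamma_{i}(L)/\gamma_{i+1}(L)$.
\end{enumerate}
Both carry over to profinite groups on taking closures.  Note also that
a Fitting-free group has no non-trivial nilpotent normal subgroup, since
the centre of such a subgroup would be non-trivial, abelian and normal.

\subsection{Lower central terms in virtually nilpotent groups}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
  (i)~Choose $N \normalo G$ with $\gamma_{c+1}(N) = \1$ and put
  $m = |G:N|$.  Let $K \normalc G$ and $L = KN$.
  Modulo~$\gamma_{c+1}(K)$, the group~$L$ is a product of two normal
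  subgroups of class at most~$c$.  So, by~(a),
  \[
  \gamma_{2c+1}(L) \leq \gamma_{c+1}(K) \leq \gamma_{c+1}(L).
  \]
  Only finitely many subgroups~$L$ contain~$N$.  It is therefore enough
  to show, for each of them, that $\gamma_{i}(L)/\gamma_{i+1}(L)$ is
  finite when $i \geq c+1$.  Being open in~$G$, the group~$L$ has a
  finite generating set~$X$.  For $x_{1},\dots,x_{i} \in X$ we have
  $x_{j}^{m} \in N$, and so (b)~gives
  \[
  [x_{1},\dots,x_{i}]^{m^{i}} \equiv [x_{1}^{m},\dots,x_{i}^{m}] = 1
  \pmod{\gamma_{i+1}(L)}.
  \]
  Thus the abelian group $\gamma_{i}(L)/\gamma_{i+1}(L)$ is generated by
  finitely many elements of finite order, and so it is finite.

  (ii)~Choose $M \normalo G$ such that $\gamma_{c+1}(M)$ is a minimal
  member of the given finite set.  For every $U \normalo G$, minimality
  gives $\gamma_{c+1}(M) = \gamma_{c+1}(M \cap U) \leq U$.  Hence
  $\gamma_{c+1}(M) = \1$.
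\end{proof}


\section{The obliquity theorem for \JNNcF\ profinite groups}
\label{sec:JNNF}

The passage from the proper quotients of~$G$ to $G$~itself has nothing
to do with nilpotency or finite generation, so we state it for an
arbitrary family of normal subgroups.

\begin{prop}
  \label{prop:local}
  Let $G$~be a profinite group without non-trivial finite normal
  subgroups.  Let $\mathcal{S}$~be a set of normal subgroups of~$G$ such
  that $\set{CB}{C \in \mathcal{S}}$ is finite whenever
  $\1 \neq B \normalc G$.  Then each open subgroup~$H$ of~$G$ contains
  all but finitely many members of~$\mathcal{S}$.
\end{prop}

\begin{proof}
  Passing to its core, we may suppose that $H$~is normal.  Since
  $G \setminus H$ is compact, it suffices to show that each
  $x \in G \setminus H$ has a neighbourhood that meets only finitely
  many members of~$\mathcal{S}$.

  Let $X$~be the normal closure of~$x$.  Among the normal subgroups
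  of~$G$ that lie in~$X$ but not in~$H$, choose a minimal one,~$A$.
  Zorn's Lemma permits this, because for a chain of such
  subgroups~$A_{j}$ the non-empty compact sets $A_{j} \setminus H$ have
  a common point.  By hypothesis $A$~is infinite, so $B = A \cap H$ is
  non-trivial.  Hence there are only finitely many subgroups~$CB$ with
  $C \in \mathcal{S}$.  Removing from~$G$ those that do not contain~$x$
  leaves an open neighbourhood~$O$ of~$x$.

  Suppose that $C \in \mathcal{S}$ meets~$O$.  Then $x \in CB$, so
  $A \leq X \leq CB$, and the modular law gives $A = (A \cap C)B$.  As
  $B \leq H$ and $A \nleq H$, it follows that $A \cap C \nleq H$.  The
  minimality of~$A$ now forces $A \leq C$.  In particular $B \leq C$, so
  $C$~is itself one of the finitely many subgroups~$CB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obliq}]
  (i)~If $F$~were a non-trivial finite normal subgroup of~$G$, then an
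  open subgroup meeting~$F$ trivially would embed in~$G/F$, making~$G$
  virtually class-$c$ nilpotent.  So there is no such~$F$.  Put
  $\mathcal{S} = \set{\gamma_{c+1}(K)}{K \normalc G}$.  If
  $\1 \neq B \normalc G$, then Theorem~\ref{thm:finite}(i) applies
  to~$G/B$, and by~\eqref{eq:image} it shows that
  $\set{CB}{C \in \mathcal{S}}$ is finite.  Now apply
  Proposition~\ref{prop:local}.

  (ii)~As $G$~is infinite and has no non-trivial nilpotent normal
  subgroup, it is not virtually nilpotent.  Let $\1 \neq N \normalc G$.
  Then $\gamma_{c+1}(N) \neq \1$, so some open subgroup~$H$ does not
  contain~$\gamma_{c+1}(N)$.  Whenever $N \leq K \normalo G$, the
  subgroup~$\gamma_{c+1}(K)$ therefore belongs to the finite
  set~$\mathcal{A}_{H}$.  By~\eqref{eq:image} and
  Theorem~\ref{thm:finite}(ii), the quotient~$G/N$ is virtually
  class-$c$ nilpotent.
\end{proof}

When $c = 0$, neither side hypothesis is needed.  In~(i), the
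quotients~$G/B$ are finite, so finite generation plays no part.  In~(ii),
an infinite group is not virtually trivial, and
$\gamma_{1}(N) = N \neq \1$.  The same argument thus proves Reid's
characterization for all infinite profinite groups.

For $c \geq 1$, the group~$\Zint_{p}$ shows that the Fitting-free
hypothesis cannot be deleted from~(ii).  On the other hand, its removal
from~(i) does bring in further groups.

\begin{example}
  Let $V = \mathbb{F}_{p}[[T]]$ and $G = V \rtimes \Zint_{p}$, where
  $a \in \Zint_{p}$ acts as multiplication by~$(1+T)^{a}$.  This is a
  $2$-generator pro-$p$ group in which $V$~is abelian, normal and
  self-centralizing.  A non-trivial normal subgroup therefore meets~$V$
  in a non-zero ideal.  Such an ideal has finite index in~$V$, so the
  corresponding quotient of~$G$ is virtually procyclic.  Every open
  subgroup contains $T^{n}V$ and $p^{n}\Zint_{p}$ for some~$n$, and
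  commutation with $p^{n} \in \Zint_{p}$ acts on~$V$ as multiplication
  by~$T^{p^{n}}$.  Hence no open subgroup is nilpotent.  Thus $G$~is
  \JNNcF\ for all $c \geq 1$, and Theorem~\ref{thm:obliq}(i) applies to
  it although it is not Fitting-free.
\end{example}


\section{Maximal subgroups of finite index}
\label{sec:finiteindex}

In this section groups may be profinite or discrete.  The argument is
independent of Theorems \ref{thm:finite} and~\ref{thm:obliq}, and uses
two standard observations.

\begin{lemma}
  \label{lem:standard}
  \begin{enumerate}
  \item In a \JNNcF\ group, any two non-trivial normal subgroups have
    non-trivial intersection.
  \item In a Fitting-free group, every normal subgroup of finite index
    is Fitting-free.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i)~If $P$~and~$Q$ are non-trivial normal subgroups of the \JNNcF\
  group~$G$ with $P \cap Q = \1$, then $G$~embeds in the virtually
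  class-$c$ nilpotent group $G/P \times G/Q$, which is impossible.

  (ii)~Let $N$~be normal of finite index in the Fitting-free group~$G$,
  and let $Z$~be an abelian normal subgroup of~$N$.  The $G$-conjugates
  of~$Z$ are finite in number and normal in~$N$.  By Fitting's Theorem
  their product is a nilpotent normal subgroup of~$G$, so $Z = \1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
  Only sufficiency needs proof.  Let $G$~be Fitting-free and \JNNcF,
  with all maximal subgroups of finite index \JNNcF.  Let $H$~have
  finite index in~$G$, so that $H$~is not virtually class-$c$ nilpotent,
  and let $K$~be a non-trivial normal subgroup of~$H$.  We shall find a
  non-trivial normal subgroup~$B$ of~$G$ inside~$K$.  Then $H/K$~is a
  section of~$G/B$ and so is virtually class-$c$ nilpotent, as required.

  Let $N$~be the core of~$H$.  It is non-trivial, as $G$~is infinite,
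  and it is Fitting-free by Lemma~\ref{lem:standard}(ii).  Thus
  $\mathrm{C}_{G}(N) \cap N = \1$, and so $\mathrm{C}_{G}(N) = \1$ by
  Lemma~\ref{lem:standard}(i).  Since $[K,N] \leq K \cap N$, we obtain
  $K \cap N \neq \1$.  The non-trivial intersections of one or more
  $G$-conjugates of $K \cap N$ form a finite $G$-invariant set of normal
  subgroups of~$N$.  Choose a minimal member~$B$ of this set with
  $B \leq K \cap N$.  Its conjugates are also minimal members, so
  distinct conjugates of~$B$ intersect trivially and hence commute.

  Suppose that $B$~is not normal in~$G$.  As
  $N \leq \mathrm{N}_{G}(B) < G$, there is a maximal subgroup~$M$ of
  finite index containing~$\mathrm{N}_{G}(B)$.  Take
  $g \in G \setminus M$.  No $M$-conjugate of~$B^{g}$ is an
  $M$-conjugate of~$B$, for otherwise
  $g \in \mathrm{N}_{G}(B)M = M$.  The normal closures $P$~and~$Q$ of
  $B$~and~$B^{g}$ in~$M$ therefore commute, and both lie in~$N$.  So
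  $P \cap Q$ is an abelian normal subgroup of~$N$, and hence is trivial.
  This contradicts Lemma~\ref{lem:standard}(i) for the \JNNcF\
  group~$M$.
\end{proof}


\end{document}
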